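\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\GO}{\Omega}
\newcommand{\Gs}{\sigma}
\newcommand{\Gt}{\theta}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\sym}{\widehat{\nabla}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{A potential problem arising from Eshelby's conjecture\\ in three dimensional anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eshelby's conjecture asserts that an inclusion in which uniform eigenstrains induce uniform strains is an ellipsoid. We reduce it to a problem for a volume potential with an anisotropic kernel, to which the maximum principle does not apply. We then prove that a domain in $\R^3$ which is star-shaped with respect to its centroid, or to a point not too far from it, is an ellipsoid if such a potential is quadratic in it. The kernel may be any even kernel of degree $-1$ with a continuous non-negative Fourier transform. It follows that the weak Eshelby conjecture holds for these inclusions in every anisotropic elastic medium. It also follows that in isotropic media a single volume-preserving eigenstrain suffices, whether or not the inclusion rotates, and that the strong conjecture holds for these inclusions in incompressible media.
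\end{abstract}

\section{Introduction}

Our aim is to show that, in a three dimensional elastic medium of arbitrary anisotropy, an inclusion which is star-shaped about its centroid and has Eshelby's uniformity property is an ellipsoid. By an inclusion we mean a bounded connected open set $\GO\subset\R^3$ which is the interior of its closure. No smoothness of $\p\GO$ is assumed.

Let $\C=(C_{ijkl})$ be a constant elasticity tensor. Thus $C_{ijkl}=C_{klij}=C_{jikl}$, and $\C$ is positive-definite on symmetric matrices. If $\GO$ undergoes a uniform eigenstrain $\varepsilon^*$, and $\Gs=\C\varepsilon^*$ is the corresponding eigenstress, then the displacement $u$ solves
\beq\label{elast}
\begin{cases}
\nabla\cdot\C\sym u=\nabla\cdot(\Gs\chi_\GO)\quad\mbox{in }\R^3,\\
\nabla u\in L^2(\R^3),
\end{cases}
\eeq
where $\sym u=\frac12(\nabla u+\nabla u^T)$ is the strain and $\chi_\GO$ is the characteristic function. Eshelby \cite{E57} discovered that the strain is constant in $\GO$ when $\GO$ is an ellipsoid, and conjectured that no other shape has this property \cite{E61}. The \emph{weak} conjecture assumes that the strain is constant in $\GO$ for all $\Gs$. The \emph{strong} conjecture assumes it for only one $\Gs\ne0$.

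In two dimensions the problem has been solved by complex analysis \cite{S,XZGW}. In three dimensional isotropic media the weak conjecture was proved by Kang and Milton \cite{KM} and by Liu \cite{L}. The strong conjecture was proved in \cite{ACKLMZ} when the eigenvalues of $\Gs$ are all equal or all distinct. If they are $p,p,q$ with $p\neq q$, the problem depends only on the number
\beq\label{defc}
c=\frac{2(1-2\nu)p}{q-p},
\eeq
where $\nu$ is Poisson's ratio. A recent theorem of Song, reproved in \cite[Theorem 1.1(a)]{M}, settles the ranges $c\le-2$ and $c\ge1$. Mortazavi \cite{M} settled $-2<c\le0$ for inclusions that do not rotate, that is, $\nabla\times u=0$ in $\GO$, and left the rotating case open. This range contains all volume-preserving eigenstrains with a double eigenvalue.

Much less is available for anisotropic media. Yuan, Huang and Wang \cite{YHW} characterized ellipsoids for suitable combinations of eigenstrains and tensors with cubic, transversely isotropic, orthotropic or monoclinic symmetry. They also showed that the strong conjecture can fail in such media. So for general $\C$ it is the weak conjecture that is in question.

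The proofs in \cite{ACKLMZ,KM,L} show that the Newtonian potential of $\GO$ is quadratic in $\GO$. They then use the theorem of Dive \cite{D} and Nikliborc \cite{N} (see also \cite{DF}), by which only ellipsoids have this property. Kang, Lee and Sakaguchi \cite[Section 5]{KLS} observed that the neutral inclusion problem leads to a version of the same question for two nested domains. That version was recently solved by Ji, Kang and Lee \cite{JKL}, using the maximum principle and an obstacle problem. These tools belong to the Laplacian. For a general tensor $\C$ the Newtonian potential does not appear at all, and one needs a theorem of Dive--Nikliborc type for other kernels.

We call $m$ a \emph{symbol} if it is a real, continuous, even function on $\R^3\setminus\{0\}$ which is homogeneous of degree $-2$. With $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, the potential of $\GO$ with symbol $m$ is
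\beq\label{defU}
U_m(x)=\frac1{(2\pi)^3}\int_{\R^3}m(\xi)\widehat{\chi_\GO}(\xi)e^{ix\cdot\xi}\,d\xi .
\eeq
It is the convolution of $\chi_\GO$ with an even kernel of degree $-1$, and $m=|\xi|^{-2}$ gives the Newtonian potential up to sign. We will see that both forms of the conjecture lead to the condition
\beq\label{quad}
U_m\ \mbox{ is a polynomial of degree at most two in }\GO .
\eeq
For $m\ge0$ it is known that the associated interaction energy with quadratic confinement has a unique minimizer, which is an ellipsoid (possibly degenerate) \cite{CS,MMRSV}. This does not decide which domains satisfy \eqref{quad}. A minimizer also satisfies an inequality outside its support, whereas \eqref{quad} gives no information outside $\GO$.

Throughout the paper the origin is placed at the centroid of $\GO$, and we put
\beq\label{defQ}
Q=\frac5{|\GO|}\int_\GO x\otimes x\,dx,\qquad E=\{x: x\cdot Q^{-1}x<1\}.
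\eeq
So $E$ is the ellipsoid with the same centroid and covariance as $\GO$. Our geometric hypothesis is the following.
\begin{itemize}
\item[(S)] There is a point $x_0$ with $x_0\cdot Q^{-1}x_0\le 5/9$ such that $x_0+t(x-x_0)\in\GO$ for all $x\in\GO$ and $0<t\le1$.
\end{itemize}
It holds with $x_0=0$ if $\GO$ is star-shaped about its centroid. The set of centers of a star-shaped domain is convex. Hence (S) holds for every star-shaped domain with a center of symmetry, or with tetrahedral or cubic symmetry, however far from convex it is.

The main result is the following.

\begin{theorem}\label{thm:pot}
Let $m\ge0$ be a symbol which is not identically zero, and let $\GO$ be an inclusion satisfying {\rm (S)}. If \eqref{quad} holds, then $\GO=E$.
\end{theorem}

It has two consequences for Eshelby's conjecture.

\begin{theorem}\label{thm:weak}
Let $\C$ be an arbitrary elasticity tensor and let $\GO$ be an inclusion satisfying {\rm (S)}. If the strain of the solution to \eqref{elast} is constant in $\GO$ for every symmetric matrix $\Gs$, then $\GO$ is an ellipsoid.
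\end{theorem}

In the next statement we allow $\nu=1/2$. In that case \eqref{elast} stands for the Stokes system $\mu\Delta u-\nabla\pi=\nabla\cdot(\Gs\chi_\GO)$, $\nabla\cdot u=0$.

\begin{theorem}\label{thm:strong}
Let the medium be isotropic with $-1<\nu\le1/2$. Let $\Gs\ne0$ be a symmetric matrix, which is not a multiple of the identity if $\nu=1/2$. If $\Gs$ has eigenvalues $p,p,q$ with $p\ne q$, assume that $c\le0$ or $c\ge2$. If $\GO$ satisfies {\rm (S)} and the strain induced by this single $\Gs$ is constant in $\GO$, then $\GO$ is an ellipsoid.
\end{theorem}

What Theorem \ref{thm:strong} adds to \cite{ACKLMZ,M} is the range $-2<c\le0$ with no assumption on the rotation, and the incompressible case. For $\nu=1/2$ we always have $c=0$, so no eigenstress with a non-zero deviatoric part is excluded. For $\nu<1/2$, in view of Song's theorem, the strong conjecture now holds under (S) except possibly when $0<c<1$.

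We do not prove the conjectures in full. We have not been able to remove (S), or to treat the range $0<c<1$, in which the symbol changes sign. Section \ref{sec:general} identifies exactly the term that appears when (S) is dropped.

The proof starts from the classical decomposition of $U_m$ into plane waves (see \cite{W}, and \cite{CS} for interaction energies). The profile of the wave with direction $\Gt$ is the area of the sections of $\GO$ orthogonal to $\Gt$. We test \eqref{quad} against shrunken copies of $\GO$, using a second order operator built from $Q$, and integrate over the scale. This produces the multiplier $1/(s-x_0\cdot\Gt)$ in each direction. An integration by parts, of the kind used with Rellich and Morawetz multipliers, then shows that every direction contributes a non-negative amount. The symbol enters only as a weight and is never differentiated, which is why the anisotropy can be arbitrary. A comparison with the ellipsoid of inertia through a non-negative function on the sphere is also used in \cite{M}, where the function is built from chords rather than sections.

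The rest of the paper is arranged as follows. Section \ref{sec:derive} derives \eqref{quad} from the uniformity of the strain. Section \ref{sec:ellipsoid} gives the plane wave formula and verifies \eqref{quad} for ellipsoids. Theorem \ref{thm:pot} is proved in Section \ref{sec:proof}. In Section \ref{sec:general} we write the underlying identity for inclusions which need not be star-shaped, and obtain a stability estimate.

\section{Derivation of the potential problem}\label{sec:derive}

We establish the following two statements, for which (S) is not needed.
\begin{itemize}
\item[(i)] If the strain is constant in $\GO$ for all $\Gs$, then \eqref{quad} holds for a positive symbol.
\item[(ii)] If the medium and $\Gs$ are as in Theorem \ref{thm:strong} and the strain is constant in $\GO$, then \eqref{quad} holds for a non-negative symbol which is not identically zero.
\end{itemize}
Theorems \ref{thm:weak} and \ref{thm:strong} follow at once from (i), (ii) and Theorem \ref{thm:pot}.

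The integral \eqref{defU} converges absolutely. Indeed, $\widehat{\chi_\GO}$ is bounded and square integrable, while $m$ is integrable near $0$ and square integrable near $\infty$. So $U_m$ is continuous. For the same reasons $\nabla U_m$ and $\nabla^2U_m$ belong to $L^2(\R^3)$.

We will use the following identity, valid for any vector field $v$ in the sense of distributions:
\beq\label{venant}
\p_j\p_l v_k=\p_j(\sym v)_{kl}+\p_l(\sym v)_{jk}-\p_k(\sym v)_{jl}.
\eeq
Since $\GO$ is connected, $v$ is affine in $\GO$ if $\sym v$ is constant there, and $v$ is quadratic in $\GO$ if $\sym v$ is affine there.

\subsection{Proof of (i)}

Let $L(\xi)$ be the acoustic tensor, $L_{ik}(\xi)=\sum_{j,l}C_{ijkl}\xi_j\xi_l$. It is symmetric and positive-definite for $\xi\neq0$, so the entries of $L(\xi)^{-1}$ are symbols. Let $G_{ik}$ be the potential of $\GO$ with symbol $(L^{-1})_{ik}$. Taking the Fourier transform of \eqref{elast}, we find that, up to a constant vector,
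\beq\label{rep}
u_i=-\sum_{k,l}\Gs_{kl}\,\p_lG_{ik}.
\eeq
By \eqref{venant}, $u$ is affine in $\GO$ for every symmetric $\Gs$. Hence $\p_lG_{1k}+\p_kG_{1l}$ is affine in $\GO$ for all $k$ and $l$. We apply \eqref{venant} again, now to $v=(G_{11},G_{12},G_{13})$, and see that $G_{11}$ is quadratic in $\GO$. Its symbol $(L^{-1})_{11}$ is positive. This proves (i).

The same conclusion holds for an inhomogeneity. Suppose that $\GO$ is filled with a material $\widetilde\C$ such that $\C-\widetilde\C$ is invertible on symmetric matrices, and that every remote uniform strain $A$ produces a constant strain $B$ in $\GO$. The perturbation of the displacement solves \eqref{elast} with $\Gs=(\C-\widetilde\C)B$. If $B=0$, then the perturbation is constant and $A=0$. So the linear map $A\mapsto B$ is bijective, and all symmetric $\Gs$ occur.

\subsection{Proof of (ii)}

In an isotropic medium with shear modulus $\mu$ we have
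$$
L(\xi)^{-1}=\frac1\mu\left(\frac{I}{|\xi|^2}-\kappa\frac{\xi\otimes\xi}{|\xi|^4}\right),\qquad \kappa=\frac1{2(1-\nu)}.
$$
With this matrix, \eqref{rep} also gives the solution of the Stokes system when $\nu=1/2$. Let $\phi$ and $\psi$ be the potentials with symbols $|\xi|^{-2}$ and $\xi\cdot\Gs\xi/|\xi|^4$. Then $\Delta\phi=-1$ in $\GO$, and
\beq\label{iso}
-\mu u=\Gs\nabla\phi-\kappa\nabla\psi .
\eeq
After a rotation, $\Gs=\mbox{diag}[\Gs_1,\Gs_2,\Gs_3]$. Since $u$ is affine in $\GO$, taking the curl of \eqref{iso} shows that
\beq\label{curl}
(\Gs_i-\Gs_j)\,\p_i\p_j\phi\ \mbox{ is constant in }\GO\mbox{ for all }i,j.
\eeq
The following case distinction is the one made in \cite{ACKLMZ,M}.

If $\Gs=pI$, then $\kappa\ne1$ by assumption and $-\mu u=(1-\kappa)p\nabla\phi$. So $\phi$ is quadratic in $\GO$.

If the $\Gs_i$ are distinct, then by \eqref{curl} all third derivatives of $\phi$ vanish in $\GO$, except possibly $\p_i^3\phi$. These vanish too, since $\p_i\Delta\phi=0$. So $\phi$ is again quadratic.

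Finally let $\Gs=\mbox{diag}[p,p,q]$ with $p\ne q$. Then $\p_1\p_3\phi$ and $\p_2\p_3\phi$ are constant in $\GO$, and therefore $\p_3^3\phi=-\p_3(\p_1^2+\p_2^2)\phi=0$. Thus $\p_3\phi$ is affine in $\GO$. We rewrite \eqref{iso} as
$$
-\mu u=(q-p)\,\p_3\phi\,e_3-\nabla(\kappa\psi-p\phi)
$$
and conclude that $\kappa\psi-p\phi$ is quadratic in $\GO$. Since $(1-\kappa)/\kappa=1-2\nu$, its symbol is
$$
\frac{\kappa(q-p)}2\cdot\frac{2\xi_3^2-c|\xi|^2}{|\xi|^4}.
$$
This function is not identically zero, and it does not change sign when $c\le0$ or $c\ge2$. Replacing it by its negative if necessary, we obtain (ii).

\section{Plane waves and solutions on ellipsoids}\label{sec:ellipsoid}

For $\Gt\in S^2$ let $R(\Gt,s)$ be the area of $\GO\cap\{x\cdot\Gt=s\}$, so that
\beq\label{push}
\int_\GO F(x\cdot\Gt)\,dx=\int_\R F(s)R(\Gt,s)\,ds
\eeq
for continuous $F$. The function $R$ is non-negative and bounded, and it vanishes for large $|s|$ uniformly in $\Gt$. A prime will denote the derivative in $s$.

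The Fourier transform of $R(\Gt,\cdot)$ is $r\mapsto\widehat{\chi_\GO}(r\Gt)$. Plancherel's theorem and polar coordinates therefore give
\beq\label{H1}
\int_{S^2}\int_\R|R'(\Gt,s)|^2\,ds\,d\Gt=8\pi^2|\GO| .
\eeq
In particular $R(\Gt,\cdot)\in H^1(\R)$ for almost every $\Gt$, and we always use its continuous representative. In polar coordinates the factor $r^2$ cancels the homogeneity of $m$. So Fourier inversion in $r$ turns \eqref{defU} into
\beq\label{plane}
U_m(x)=\frac1{8\pi^2}\int_{S^2}m(\Gt)\,R(\Gt,x\cdot\Gt)\,d\Gt .
\eeq

Let $h(\Gt)=\sqrt{\Gt\cdot Q\Gt}$. By \eqref{defQ} and \eqref{push},
\beq\label{mom}
\int_\R R\,ds=|\GO|,\qquad\int_\R sR\,ds=0,\qquad 5\int_\R s^2R\,ds=h^2|\GO| .
\eeq
The section function of the ellipsoid $E$ is obtained from that of the unit ball by a linear change of variables:
\beq\label{RE}
R_E(\Gt,s)=\frac{3|E|}{4h(\Gt)^3}\,\big(h(\Gt)^2-s^2\big)_+ .
\eeq
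Here and below $a_\pm=\max\{\pm a,0\}$. If $x\in E$, then $|x\cdot\Gt|<h(\Gt)$ for all $\Gt$. So the potential of $E$ is given in $E$ by
$$
\frac{3|E|}{32\pi^2}\int_{S^2}\frac{m(\Gt)}{h(\Gt)^3}\big(h(\Gt)^2-(x\cdot\Gt)^2\big)\,d\Gt .
$$
Thus ellipsoids satisfy \eqref{quad} for every symbol. Together with \eqref{rep}, this is Eshelby's theorem.

\section{Proof of Theorem \ref{thm:pot}}\label{sec:proof}

We begin with an identity in one variable.

\begin{lemma}\label{lem:one}
Let $R\in H^1(\R)$ have compact support, and let $h>0$. Suppose that $\int sR\,ds=0$ and $5\int s^2R\,ds=h^2\int R\,ds$. Let $|s_0|<h$, and put
$$
P(s)=h^2-s^2,\qquad y=2sR+PR',\qquad \alpha=\frac{R(s_0)}{P(s_0)},\qquad W(s)=\frac{5s^2-6s_0s+h^2}{(s-s_0)^2}.
$$
Then
\beq\label{oneD}
\int_\R y(s)\,\frac{R(s)-R(s_0)}{s-s_0}\,ds=\frac12\int_\R\Big[(R-\alpha P_+)^2+2\alpha P_-R\Big]W\,ds .
\eeq
\end{lemma}

\begin{proof}
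Integration by parts and the two assumptions on the moments give
\beq\label{ymom}
\int y\,ds=4\int sR\,ds=0,\qquad \int sy\,ds=5\int s^2R\,ds-h^2\int R\,ds=0 .
\eeq
Let $\delta=R-\alpha P_+$. This is a compactly supported $H^1$ function with $\delta(s_0)=0$. Hence $\delta/(s-s_0)\in L^2$ by Hardy's inequality, and $\delta^2/(s-s_0)\to0$ as $s\to s_0$ by the Cauchy--Schwarz inequality. Since $2sP_++P(P_+)'=0$ almost everywhere, we also have $y=2s\delta+P\delta'$.

From $P_+=P+P_-$ and $R(s_0)=\alpha P(s_0)$ we get
$$
\frac{R(s)-R(s_0)}{s-s_0}=\frac{\delta}{s-s_0}+\frac{\alpha P_-}{s-s_0}-\alpha(s+s_0).
$$
We multiply by $y$ and integrate. The last term contributes nothing, by \eqref{ymom}. For the other two, note that
$$
W=\frac{6s}{s-s_0}+\frac{P}{(s-s_0)^2}.
$$
Integrating by parts on each side of $s_0$, we find
$$
\int\frac{(2s\delta+P\delta')\,\delta}{s-s_0}\,ds=\int\delta^2\left[\frac{2s}{s-s_0}-\frac12\Big(\frac P{s-s_0}\Big)'\right]ds=\frac12\int\delta^2W\,ds .
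$$
Since $P_-=-P$ for $|s|>h$ and $P(\pm h)=0$, we find in the same way
$$
\int\frac{(2sR+PR')P_-}{s-s_0}\,ds=\int_{|s|>h}R\left[-\frac{2sP}{s-s_0}+\Big(\frac{P^2}{s-s_0}\Big)'\right]ds=\int P_-R\,W\,ds .
$$
These two identities give \eqref{oneD}.
\end{proof}

Now let $\GO$ be any inclusion, and let $x_0$ be any point with $x_0\cdot Q^{-1}x_0\le5/9$. For almost every $\Gt$ we may apply Lemma \ref{lem:one} to $R(\Gt,\cdot)$ with $h=h(\Gt)$ and $s_0=x_0\cdot\Gt$, thanks to \eqref{mom}. We write $y(\Gt,s)$ for the function $y$, and $J(\Gt)$ for the common value of the two sides of \eqref{oneD}.

By the Cauchy--Schwarz inequality, $s_0^2\le(x_0\cdot Q^{-1}x_0)\,h^2\le\frac59h^2$. So the numerator of $W$ has non-positive discriminant, and $W>0$ except at one point at most. Moreover $R\ge0$ and $\alpha\ge0$. It follows that
\beq\label{Jpos}
J(\Gt)\ge0,\quad\mbox{and}\quad J(\Gt)=0\ \mbox{ only if }\ R(\Gt,\cdot)=\alpha P_+ .
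\eeq

We next express the average of $J$ in terms of the potential. Define
$$
\Lcal v=4\,x\cdot\nabla v+(x\otimes x-Q):\nabla^2v,
$$
where $A:B=\sum a_{ij}b_{ij}$. If $v=a+b\cdot x+\frac12x\cdot Bx$ with $B$ symmetric, then $\Lcal v=4b\cdot x+5x\cdot Bx-Q:B$. So by \eqref{defQ} and the choice of the origin,
\beq\label{kill}
\int_\GO\Lcal v\,dx=0\quad\mbox{for every polynomial $v$ of degree at most two.}
\eeq
For a function $v$ and $t>0$ we write $v^t(x)=v(x_0+t(x-x_0))$.

\begin{lemma}\label{lem:id}
For every inclusion $\GO$ and every symbol $m$,
\beq\label{main}
\Jcal:=\frac1{8\pi^2}\int_{S^2}m(\Gt)J(\Gt)\,d\Gt=\int_0^1\frac1t\int_\GO\Lcal\,U_m^t\,dx\,dt .
\eeq
\end{lemma}

\begin{proof}
We first show that for each $t\in(0,1]$,
\beq\label{eacht}
\frac1t\int_\GO\Lcal\,U_m^t\,dx=\frac1{8\pi^2}\int_{S^2}m(\Gt)\int_\R y(\Gt,s)\,R'\big(\Gt,s_0+t(s-s_0)\big)\,ds\,d\Gt .
\eeq
Let $\eta_\epsilon$ be a radial mollifier and $U_\epsilon=U_m*\eta_\epsilon$. Let $R_\epsilon(\Gt,\cdot)$ be the function whose Fourier transform is $r\mapsto(\widehat{\chi_\GO}\,\widehat{\eta_\epsilon})(r\Gt)$. It is smooth in $s$, with derivatives bounded uniformly in $\Gt$, and \eqref{plane} holds with $U_\epsilon$ and $R_\epsilon$ in place of $U_m$ and $R$. Therefore
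$$
\frac1t\,U_\epsilon^t(x)=\frac1{8\pi^2}\int_{S^2}m(\Gt)F(\Gt,x\cdot\Gt)\,d\Gt,\qquad F(\Gt,s)=\frac1t\,R_\epsilon\big(\Gt,s_0+t(s-s_0)\big).
$$
The operator $\Lcal$ maps the plane wave $F(\Gt,x\cdot\Gt)$ to the plane wave with profile $4sF'+(s^2-h^2)F''$. By \eqref{push} and an integration by parts, for almost every $\Gt$,
$$
\int_\GO\Lcal\big[F(\Gt,x\cdot\Gt)\big]dx=\int_\R R\,\big(4sF'-PF''\big)\,ds=\int_\R(2sR+PR')F'\,ds=\int_\R yF'\,ds .
$$
This proves \eqref{eacht} with $U_\epsilon$ and $R_\epsilon'$ in place of $U_m$ and $R'$, the function $y$ being unchanged. As $\epsilon\to0$, the first and second derivatives of $U_\epsilon$ converge to those of $U_m$ in $L^2(\R^3)$, and $R_\epsilon'\to R'$ in $L^2(S^2\times\R)$. Since $y\in L^2(S^2\times\R)$ by \eqref{H1}, we obtain \eqref{eacht}.

The integral of the absolute value of the integrand on the right of \eqref{eacht} is at most
$$
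t^{-1/2}\,\max_{S^2}|m|\;\|y\|_{L^2(S^2\times\R)}\,\|R'\|_{L^2(S^2\times\R)} .
$$
So we may integrate \eqref{eacht} over $t\in(0,1)$ and use Fubini's theorem. Since
$$
\int_0^1R'\big(\Gt,s_0+t(s-s_0)\big)\,dt=\frac{R(\Gt,s)-R(\Gt,s_0)}{s-s_0},
$$
the result is \eqref{main}.
\end{proof}

We can now prove Theorem \ref{thm:pot}. Let $x_0$ be the point in (S). For $0<t\le1$ the map $x\mapsto x_0+t(x-x_0)$ sends $\GO$ into itself. So \eqref{quad} implies that $U_m^t$ is a polynomial of degree at most two in $\GO$. By \eqref{kill} the right-hand side of \eqref{main} vanishes, and hence $\Jcal=0$.

Since $m\ge0$ and $J\ge0$, we have $J(\Gt)=0$ for almost every $\Gt$ in the non-empty open set $\{\Gt\in S^2:m(\Gt)>0\}$. For these $\Gt$, \eqref{Jpos} shows that $R(\Gt,\cdot)$ is a multiple of $R_E(\Gt,\cdot)$. Comparing the integrals of the two functions, we get
$$
R(\Gt,\cdot)=\varrho\,R_E(\Gt,\cdot),\qquad \varrho:=|\GO|/|E| .
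$$
Taking the Fourier transform in $s$, we see that $\widehat{\chi_\GO}=\varrho\,\widehat{\chi_E}$ on a set of positive measure in $\R^3$. Both sides are real analytic, so they agree everywhere. Thus $\chi_\GO=\varrho\chi_E$ almost everywhere, which forces $\varrho=1$. The open sets $\GO$ and $E$ then differ by a null set and have the same closure. Each is the interior of its closure, so $\GO=E$. \qed

\section{Formulation for general inclusions}\label{sec:general}

Condition (S) was used only to evaluate the right-hand side of \eqref{main}. In this section we take $x_0=0$ and draw two further conclusions from that identity. Let $m\ge0$ be a symbol which is not identically zero, and define the energy norm by
$$
\|f\|_m^2=\frac1{(2\pi)^3}\int_{\R^3}m(\xi)|\widehat f(\xi)|^2\,d\xi .
$$
We claim that for every inclusion
\beq\label{coer}
\Jcal\ge\frac52\,\|\chi_\GO-\varrho\chi_E\|_m^2 .
\eeq

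To see this, fix $\Gt$ and write $\varrho R_E=\alpha_0P_+$, where $\alpha_0>0$. The functions $R$ and $\alpha_0P_+$ have the same moments of order zero and two, so their difference is orthogonal to $P$. This means that $\int(R-\alpha_0P_+)P_+=\int RP_-$. Hence
\begin{align*}
\int\big[(R-\alpha P_+)^2+2\alpha P_-R\big]
&=\int(R-\alpha_0P_+)^2+(\alpha-\alpha_0)^2\int P_+^2+2\alpha_0\int RP_-\\
&\ge\int(R-\varrho R_E)^2 .
\end{align*}
Since $s_0=0$, we have $W\ge5$, and so $J(\Gt)\ge\frac52\int(R-\varrho R_E)^2ds$. By Plancherel's theorem in $s$,
$$
\frac1{8\pi^2}\int_{S^2}m(\Gt)\int_\R(R-\varrho R_E)^2\,ds\,d\Gt=\|\chi_\GO-\varrho\chi_E\|_m^2,
$$
and \eqref{coer} follows.

Let $\GO^*=\bigcup_{0<t\le1}t\GO$. Then $\GO^*\setminus\GO$ consists of the exterior points which lie between the centroid and some point of $\GO$. Put
$$
\omega(z)=\int_1^\infty\chi_\GO(rz)\,dr .
$$
This function is non-negative and vanishes outside $\GO^*$.

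\begin{theorem}\label{thm:gap}
Let $\GO$ be any inclusion containing its centroid. Suppose that $U_m$ agrees in $\GO$ with a polynomial $\Pi$ of degree at most two, and let $w=U_m-\Pi$. Then
\beq\label{gap}
-\int_{\GO^*\setminus\GO}\omega\;Q:\nabla^2w\,dz=\Jcal\ge\frac52\,\|\chi_\GO-\varrho\chi_E\|_m^2 .
\eeq
In particular, $\GO$ is an ellipsoid if $Q:\nabla^2w\ge0$ almost everywhere in $\GO^*\setminus\GO$.
\end{theorem}

\begin{proof}
By \eqref{kill} we may replace $U_m$ by $w$ in \eqref{main}. Let $\Phi(t)=\int_\GO w(tx)\,dx$. This function is $C^2$ for $t>0$, because $w\in H^2_{\rm loc}$, and
$$
\frac1t\int_\GO\Lcal w^t\,dx=4\Phi'(t)+t\Phi''(t)-t\int_\GO(Q:\nabla^2w)(tx)\,dx .
$$
The first two terms on the right add up to $(t\Phi'+3\Phi)'$. Since $w=0$ in $\GO$ and $0\in\GO$, we have $\Phi(1)=\Phi'(1)=0$, and $\Phi$ vanishes for small $t$. So these terms integrate to zero over $(0,1)$. In the last term we substitute $z=tx$ and use $\int_0^1t^{-2}\chi_\GO(z/t)\,dt=\omega(z)$. As $\nabla^2w=0$ in $\GO$, we obtain the equality in \eqref{gap}. The inequality is \eqref{coer}.

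If the left-hand side of \eqref{gap} is non-positive, then $\Jcal=0$, and $\GO=E$ as in Section \ref{sec:proof}.
\end{proof}

For an ellipsoid, \eqref{plane} and \eqref{RE} show that $w$ is a superposition of the convex functions $((x\cdot\Gt)^2-h^2)_+$ with non-negative weights. Hence $Q:\nabla^2w\ge0$ everywhere. By Theorem \ref{thm:gap}, a counterexample to the weak conjecture which contains its centroid would have to violate this inequality on a subset of $\GO^*\setminus\GO$ of positive measure.

The second conclusion is a stability estimate, with a constant that depends neither on the symbol nor on the inclusion.

\begin{theorem}\label{thm:stab}
Let $\GO$ be an inclusion which contains its centroid and is star-shaped with respect to it. Suppose that, for some symmetric matrix $A$ and some $\epsilon\ge0$,
$$
-\epsilon\,Q^{-1}\le\nabla^2U_m-A\le\epsilon\,Q^{-1}\quad\mbox{almost everywhere in }\GO .
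$$
Then $\|\chi_\GO-\varrho\chi_E\|_m^2\le\frac65\,\epsilon\,|\GO|$.
\end{theorem}

\begin{proof}
The function $U_m$ is locally $C^{1,1}$ in $\GO$. Choose a quadratic polynomial $\Pi$ with $\nabla^2\Pi=A$ such that $w=U_m-\Pi$ satisfies $\nabla w(0)=0$. Integrating along the segment from $0$ to $tx$, we obtain $|x\cdot\nabla w(tx)|\le\epsilon t\,x\cdot Q^{-1}x$ for $x\in\GO$ and $0<t\le1$. Therefore
$$
|\Lcal w^t|\le\epsilon t^2\big(5\,x\cdot Q^{-1}x+3\big)\quad\mbox{almost everywhere in }\GO .
$$
Since $\int_\GO x\cdot Q^{-1}x\,dx=\frac35|\GO|$, it follows from \eqref{kill} and \eqref{main} that $\Jcal\le3\epsilon|\GO|$. The assertion now follows from \eqref{coer}.
\end{proof}

For $m=(L^{-1})_{11}$, formulas \eqref{venant} and \eqref{rep} express $\nabla^2U_m$ as a fixed linear combination of the displacement gradients induced by a basis of eigenstresses. So Theorem \ref{thm:stab} applies in every anisotropic medium. It shows that if these gradients are nearly uniform in $\GO$, then $\chi_\GO$ is close in the energy norm to a uniform density on the ellipsoid $E$.

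\end{document}
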